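\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{\indent\sc Theorem}[subsection]
\newtheorem*{theoremA}{\indent\sc Theorem A}
\newtheorem*{theoremB}{\indent\sc Theorem B}
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newenvironment{remark}{\par\medskip\indent\textsc{Remark.}}{\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Local fundamental groups of Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

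\begin{abstract}
We determine the fundamental group of the smooth locus of the Coulomb branch of any connected reductive group and any representation.
It is an explicit extension of a Weyl group by a quotient of the weight lattice, and every Weyl group occurs.
For terminal singularities it is dual to the one-form symmetry group of the gauge theory.
We use this to classify the irreducible symplectic quotient singularities which are conical Coulomb branches.
\end{abstract}

\maketitle

\section{Introduction}

The local fundamental group is one of the first invariants of a symplectic singularity.
It is finite (\cite{Braun}), so every such singularity is a finite quotient of a locally simply-connected one, and Beauville asked for the isolated singularities with this property (\cite{Beauville}).
The recent examples of Bellamy-Bonnaf\'e-Fu-Juteau-Levy-Sommers (\cite{BBFJLS}), Namikawa (\cite{Namikawa}) and Berry (\cite{Berry}) each come with their own calculation of this group.

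A large supply of symplectic singularities is given by the Coulomb branches $M = M(G,\bN)$ of Braverman-Finkelstein-Nakajima (\cite{BFN}, \cite{Bellamy}), where $G$ is a connected reductive group and $\bN$ is a representation.
Those with isolated singularities have been studied with Beauville's question in mind (\cite{BLMS}).
When $M$ is conical, its local fundamental group at the vertex is $\pi_1(M^{\reg})$.
The problem of computing it is raised in \cite[\S 4]{Abelian}, where it is studied for abelian theories together with its relation to one-form symmetry.
Earlier results for toric hyper-K\"ahler varieties are due to Nagaoka (\cite{Nagaoka}) and Namikawa (\cite{Namikawa}).
For non-abelian $G$ the group can be read off in cases where $M$ has been identified with a familiar variety, but we know of no general formula.

We solve this problem for all $G$ and $\bN$.
Let $\Lambda$ be the weight lattice of $G$ and $W$ its Weyl group.
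For a ray $\rho = \Q_{>0}\nu$ with $0 \neq \nu \in \Lambda$, put
$$
e_\rho := \sum_{\text{weights } \chi \in \rho} \chi \ - \sum_{\text{roots } \alpha \in \rho} \alpha ,
$$
where the weights of $\bN$ are counted with multiplicity.
Call $\rho$ \emph{light} if $e_\rho \in -\rho$.
Such a ray contains a root, which we also call light.
Let $W_0 \subseteq W$ be generated by the reflections in the light roots.
Let $L \subseteq \Lambda$ be generated by the $e_\rho$ for light $\rho$, and the differences $e_\rho - e_{-\rho}$ for all $\rho$.

\begin{theoremA}
For every Coulomb branch $M = M(G,\bN)$ there is an exact sequence
$$
1 \rightarrow \Lambda/L \rightarrow \pi_1(M^{\reg}) \rightarrow W/W_0 \rightarrow 1 .
$$
\end{theoremA}

The extension itself is determined in Theorem \ref{presentation}.
If $M$ is terminal, the group reduces to the dual of the subgroup of the centre of $G$ acting trivially on $\bN$.
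This decides local simple-connectedness for all conical Coulomb branches of dimension at least 4 with an isolated singularity.
In general the group is larger: for example, every Weyl group arises from a conical Coulomb branch.

The local fundamental group of a quotient singularity $\C^{2r}/\Gamma$, with $\Gamma \subseteq \Sp_{2r}(\C)$, is $\Gamma$.
Thus Theorem A restricts which of these can be Coulomb branches.
The classical examples are the wreath products of cyclic and binary dihedral groups (\cite{BHOO}).
We find all examples in which $\Gamma$ is \emph{irreducible}, meaning that it preserves no proper non-zero symplectic subspace.

Write $\C^{2r} = (\C^2)^r$.
For $\nu \in \Q^r$, let $t(\nu)$ act on the $k$-th factor as $\mathrm{diag}(e^{2\pi i \nu_k}, e^{-2\pi i \nu_k})$.
For a signed permutation $w$, let $\dot{w}$ be the block matrix obtained from $w$ by replacing each entry $1$ with the identity and each entry $-1$ with $\left(\begin{smallmatrix} 0 & i \\ i & 0 \end{smallmatrix}\right)$.
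Given a group $W$ of signed permutations and a lattice $\Z^r \subseteq \Lambda \subseteq \Q^r$, put
$$
\Gamma(W,\Lambda) := \langle\, t(\nu),\ \dot{w} : \nu \in \Lambda,\ w \in W \,\rangle .
$$
Let $\mathbf{1} = (1,\ldots,1)$, and let $Q_D \subseteq \Z^r \subseteq P_D = \Z^r + \frac{1}{2}\Z\mathbf{1}$ be the root and weight lattices of type $D_r$.

\begin{theoremB}
Let $r \geq 2$, and let $\Gamma \subseteq \Sp_{2r}(\C)$ be finite and irreducible.
Then $\C^{2r}/\Gamma$ is isomorphic as a variety to a conical Coulomb branch if and only if $\Gamma$ is conjugate to $\Gamma(W,\Lambda)$ for one of the following:
\begin{enumerate}
\item[(a)] $W = S_r$ and $\Lambda = \frac{1}{k}(\Z^r + \frac{1}{l}\Z\mathbf{1})$, with $k \geq 2$ and $l \geq 1$;
\item[(b)] $W = W(B_r)$ or $W(D_r)$, and $\Lambda = \frac{1}{2k}\Z^r$ or $\frac{1}{2k}P_D$, with $k \geq 1$;
\item[(c)] $W = W(D_r)$ and $\frac{1}{4}Q_D \subseteq \Lambda \subseteq \frac{1}{4}P_D$;
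\item[(d)] $r = 2$, $W = W(D_2)$ and $\Lambda = \frac{1}{16}\Z(1,-1) + \frac{1}{8}\Z(1,1)$.
\end{enumerate}
\end{theoremB}

We begin by describing $M$ over the codimension 1 points of the base of its integrable system.
As in \cite[\S 4.2]{Berry}, we then calculate on an open subset whose fundamental group surjects onto the one we want.
Here the local descriptions give the kernel exactly, which proves Theorem A.
After some consequences and examples, we combine Theorem A with a bound on the degrees of monopole operators to prove Theorem B.
Throughout, Coulomb branches are those of \cite{BFN}; we do not consider half-hypermultiplets or non-simply laced edges.

\section{Algebraic Preliminaries}

\subsection{Walls}

Let $T \subseteq G$ be a maximal torus, of rank $r$, with Lie algebra $\ft$ and dual torus $T^\vee$.
Write $u^\lambda$ for the character of $T^\vee$ given by a coweight $\lambda \in \Lambda^*$, and note that $\pi_1(T^\vee) = \Lambda$.

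A \emph{wall} is a hyperplane $H \subseteq \ft$ which is the kernel of a root or of a non-zero weight of $\bN$.
Label the complement of the walls as $\ft^\circ$.
Two rays $\pm\rho$ vanish on each wall, and we put
$$
v_H := e_\rho - e_{-\rho},
$$
which is defined up to sign.
If some element of $W$ sends $\rho$ to $-\rho$, for example if $\rho$ contains a root, then $e_{-\rho} = -e_\rho$ and $v_H = 2e_\rho$.

A weight on the ray of a root $\alpha$ is an integer multiple of $\alpha/2$, so there are two ways for $\alpha$ to be light.
Either there is no weight on its ray and $e_\rho = -\alpha$, or there is the single weight $\alpha/2$ and $e_\rho = -\alpha/2$.
In both cases $\alpha \in L$, so $W_0$ acts trivially on
$$
A := \Lambda/L .
$$
Call the other roots \emph{heavy}.
Call a wall \emph{light} if it is the kernel of a light root, and \emph{ordinary} otherwise.
For an ordinary wall, write $v_H = m_H\omega$ with $\omega$ the primitive element of $\Lambda$ in $\rho$.
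Then $m_H \geq 0$, and $m_H = 0$ is only possible for the kernel of a heavy root.

The set of light roots is $W$-stable, so $W_0$ is normal.
By the Coxeter presentation, $W/W_0$ is isomorphic to the parabolic subgroup $W_J$, where $J$ is the set of heavy simple roots.
In particular, $W_0$ contains no reflection in a heavy root.

Define
\begin{equation}\label{degree}
d(\lambda) := \sum_{\text{weights } \chi} |\chi(\lambda)| - \sum_{\text{roots } \alpha} |\alpha(\lambda)|
= \sum_{H \text{ ordinary}} |v_H(\lambda)| - 2\sum_{H \text{ light}} |e_\rho(\lambda)| .
\end{equation}
This is twice the dimension function in the monopole formula, and it takes integer values on the dual lattice $L^*$.
We call $M$ \emph{conical} if $d(\lambda) > 0$ for all $\lambda \neq 0$.
In that case $L$ has rank $r$, so $A$ is finite.

\subsection{Facts about Coulomb branches}

For a wall $H$, let $G_H$ be its centraliser in $G$, with Weyl group $W_H$ of order at most 2.
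Let $\bN_H$ be the sum of the weight spaces whose weights vanish on $H$, and put $M_H := M(G_H,\bN_H)$.
We use the following results from \cite{BFN}.

\begin{enumerate}
\item[(F1)] (\S 5, Propositions 6.8, 6.12 and 6.15.)
$M$ is a normal affine variety, symplectic on its smooth locus, with a flat map to $\ft/W$.
The preimage $M^\circ$ of $\ft^\circ/W$ is identified with $(\ft^\circ \times T^\vee)/W$.

\item[(F2)] (\S 5.vi.)
These identifications extend to an isomorphism between $M \times_{\ft/W} \ft/W_H$ and $M_H$ over a neighbourhood of the general point of $H$.

\item[(F3)] (\S 4.)
If $G = T$, then $\C[M]$ has a $\C[\ft]$-basis consisting of the functions
$u^\lambda \prod_{\chi(\lambda)<0} \chi^{-\chi(\lambda)}$.

\item[(F4)] (Lemma 6.9.)
Let $G = \SL_2$ or $\PGL_2$, let $\omega$ generate $\Lambda$, and define $n$ by $e_\rho = (n-2)\omega$ for the ray $\rho$ of $\omega$.
Then $M$ is the surface
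$$
\xi^2 = \delta\eta^2 - \delta^{n-1} \quad (n \geq 1), \qquad \xi^2 = \delta\eta^2 + \eta \quad (n = 0),
$$
where $\delta$ is the quadratic generator of $\C[\ft]^W$.

\item[(F5)] (\S 3.vii.)
The construction respects products.
If a finite central subgroup $Z$ acts trivially on $\bN$, then $M(G,\bN)$ is the quotient of $M(G/Z,\bN)$ by the character group $\widehat{Z}$, which acts by translations on the dual torus.

\item[(F6)] (\S 2.iii, \S 3, \S 6.i.)
$\C[M]$ has a grading in which the symplectic form has degree 2.
It has a homogeneous basis of dressed monopole operators.
Each is attached to a dominant coweight $\lambda$, has degree at least $d(\lambda)$, and involves only those $u^\mu$ with $\mu$ in the convex hull of $W\lambda$.
The coefficients of $u^\lambda$ in the operators attached to $\lambda$ are linearly independent.
If $M$ is conical, the grading defines a contracting $\C^\times$-action.
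\end{enumerate}

The \emph{Newton polytope} of $f = \sum_\lambda f_\lambda u^\lambda$ is the convex hull of those $\lambda$ with $f_\lambda \neq 0$.

\begin{lemma}\label{vertex}
If $f \in \C[M]$ is homogeneous and $\lambda$ is a vertex of its Newton polytope, then $d(\lambda) \leq \deg f$.
\end{lemma}
\begin{proof}
Take a generic linear functional whose maximum on the polytope is at $\lambda$.
The polytope and $d$ are $W$-invariant, so we can assume the functional is dominant.
Expand $f$ in the basis of (F6), and let $\lambda'$ maximise the functional among the coweights to which the terms are attached.
Then $u^{\lambda'}$ occurs in $f$, and no exponent with a larger value does.
Hence $\lambda = \lambda'$, and the bound follows from (F6).
\end{proof}

\section{Local Models over the Walls}

If $H$ is the kernel of a root, then $G_H$ is the product of a torus with one of $\SL_2$, $\PGL_2$ and $\GL_2$, and its connected centre acts trivially on $\bN_H$.
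In the first two cases, $M_H$ is the product of $T^*(\C^\times)^{r-1}$ with a surface from (F4).
In the third, the isogeny $\GL_2 \rightarrow \PGL_2 \times \C^\times$ and (F5) give $M_H$ as the quotient of such a product by an involution.
This involution changes the sign of a coordinate on $(\C^\times)^{r-1}$, so it acts freely.

We first put coordinates on the surfaces with $n \geq 1$.
Write $\delta = x^2$ with $x$ a scalar multiple of $\omega$, and set
$$
y := \eta + \xi/x, \qquad y' := \eta - \xi/x, \qquad \text{so that} \quad yy' = x^{2n-4}.
$$
Then $\C[x^{\pm 1}, y^{\pm 1}] = \C[x^{\pm 1}, u^{\pm 1}]$, with $u$ the coordinate on $T^\vee$.
After changing the sign of $\xi$ if necessary, this forces $y = cx^ku$ for some $c \in \C^\times$ and $k \in \Z$.
The reflection sends $(x,u)$ to $(-x,u^{-1})$ and swaps $y$ with $y'$.
Comparing with the formula for $yy'$ gives
\begin{equation}\label{coords}
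y = c\,x^{n-2}u, \qquad y' = c^{-1}x^{n-2}u^{-1}, \qquad c^2 = (-1)^n .
\end{equation}

\subsection{Ordinary walls}

For an ordinary wall $H$, define
$$
\kappa_H(\lambda) := \max\big(-e_\rho(\lambda), -e_{-\rho}(\lambda)\big), \qquad
X_H := \Spec \bigoplus_{\lambda \in \Lambda^*} \C[\ft]\, \omega^{\kappa_H(\lambda)} u^\lambda .
$$
Splitting $\Lambda^*$ by a coweight on which $\omega$ takes the value 1, we see that
$$
X_H \cong \{ yy' = \omega^{m_H} \} \times T^*(\C^\times)^{r-1}.
$$

\begin{lemma}\label{ordinary}
We have $M_H = X_H/W_H$.
If $H$ is the kernel of a heavy root $\alpha$, then the fixed locus of $s_\alpha$ in $X_H$ has codimension 2 and surjects onto $H$, and $M_H$ is singular along its image.
\end{lemma}
\begin{proof}
If $H$ is not the kernel of a root, this is (F3).
Otherwise, consider first a surface from (F4), where now $n \geq 2$.
The functions $y,y'$ have regular sum and product.
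The ring $\C[x,y,y']$ is normal and contains $\xi$ and $\eta$, so it is the normalisation of the base change of the surface to $\ft$.
By (\ref{coords}) it is $\C[X_H]$.
The reflection acts as $(x,y,y') \mapsto (-x,y',y)$.
It has two fixed points if $n = 2$ and one if $n \geq 3$, and these lie over singular points of the surface.

This covers the first two types of $G_H$.
For the third, taking the quotient by the free involution restricts $\lambda$ to $\Lambda^*$.
The quotient creates no new fixed points of $s_\alpha$, because $s_\alpha$ acts trivially on $(\C^\times)^{r-1}$.
\end{proof}

\subsection{Meridians}

Let $B := \pi_1(\ft^\circ/W)$, which acts on $\Lambda$ through $W$.
The section $u = 1$ of $M^\circ \rightarrow \ft^\circ/W$ gives
$$
\pi_1(M^\circ) = \Lambda \rtimes B .
$$
Write $\tau^\nu$ for $\nu \in \Lambda$ considered in this group.
For each wall $H$, take a path in $\ft^\circ$ from the basepoint to near a general point of $H$, and use it to turn a small positive loop around $H$ in $\ft/W_H$ into an element $\sigma_H \in B$.
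Put $\mu_H := \sigma_H^{|W_H|}$, which is a loop around $H$ in $\ft$.
A different path changes these by conjugation by $\pi_1(\ft^\circ)$, which centralises $\Lambda$.

By a \emph{meridian} of a prime divisor in $M$ we mean the boundary of a small disc meeting it transversally at a general point.

\begin{lemma}\label{meridians}
The meridians of the prime divisors of $M$ lying over $H$ generate the same normal subgroup of $\pi_1(M^\circ)$ as
\begin{enumerate}
\item[(i)] $\tau^{e_\rho}\mu_H$ and $\tau^{e_{-\rho}}\mu_H$, if $H$ is ordinary;
\item[(ii)] $\sigma_H$ and $\tau^{e_\rho}$, if $H$ is light.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\ft/W_H \rightarrow \ft/W$ is \'etale at a general point of $H$, so by (F2) we can work in $M_H$.

Suppose $H$ is ordinary.
By Lemma \ref{ordinary}, $X_H \rightarrow M_H$ is \'etale in codimension 1, so we can work in $X_H$.
Its divisors over $H$ are $\{\omega = y = 0\}$ and $\{\omega = y' = 0\}$ if $m_H > 0$, and just $\{\omega = 0\}$ if $m_H = 0$.
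The function $\omega$ vanishes to order 1 on each.
The order of $u^\lambda$ is $e_\rho(\lambda)$ on the first and $e_{-\rho}(\lambda)$ on the second, and when $m_H = 0$ it is $e_{\pm\rho}(\lambda) = 0$.
These orders are the winding numbers along the meridians, which gives (i).

Suppose $H = \ker\alpha$ is light, and consider the surface from (F4), which is now smooth.

If $n = 0$, the group is $\SL_2$, there are no non-zero weights, and $e_\rho = -\alpha$.
Push-forward from the affine Grassmannian to a point sends each $u^\lambda$ to 1, so the section $u = 1$ extends across $\delta = 0$.
The fibre $\delta = 0$ is the smooth irreducible curve $\eta = \xi^2$, and a section meets it transversally.
Hence its meridian is $\sigma_H$.
The normal closure of $\sigma_H$ contains $\tau^\omega \sigma_H \tau^{-\omega} \sigma_H^{-1} = \tau^\alpha$.

If $n = 1$, then $e_\rho = -\omega$ and the fibre $\delta = 0$ consists of the two lines $\xi = \pm i$.
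They are met transversally by the sections $\eta = 0$, $\xi = \pm i$, which by (\ref{coords}) are the sections $u = 1$ and $u = -1$ in some order.
Hence the meridians are $\sigma_H$ and $\tau^\omega\sigma_H$, up to conjugacy.

This gives (ii) for the first two types of $G_H$.
It follows for the third, as an \'etale cover sends meridians to meridians.
\end{proof}

\section{Obtaining the Local Fundamental Group}

\subsection{A homomorphism on a braid group}

Let $B_0 := \pi_1(\ft^\circ/W_0)$, the preimage of $W_0$ in $B$.
As $W_0$ is generated by reflections, $\ft/W_0$ is an affine space.
The complement of $\ft^\circ/W_0$ in it has one irreducible component for each $W_0$-orbit of walls.
The meridian of this component is $\sigma_H$ if $H$ is light, and $\mu_H$ if $H$ is ordinary.
Therefore $B_0$ is generated by the conjugates of these elements, and its abelianisation is free, with one of them from each orbit as a basis.

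For an ordinary wall, the class of $e_\rho$ in $A$ is unchanged by replacing $\rho$ with $-\rho$, and by the action of $W_0$.
Hence there is a unique homomorphism
$$
\varphi: B_0 \rightarrow A, \qquad
\mu_H \mapsto e_\rho \ \ (H \text{ ordinary}), \qquad
\sigma_H \mapsto 0 \ \ (H \text{ light}).
$$
As $e_{w\rho} = we_\rho$, it is equivariant for the conjugation action of $B$.

\subsection{The presentation}

\begin{theorem}\label{presentation}
The set $K := \{ \tau^{\varphi(b)} b : b \in B_0 \}$ is a normal subgroup of $A \rtimes B$, and
$$
\pi_1(M^{\reg}) \cong (A \rtimes B)/K .
$$
\end{theorem}
\begin{proof}
Since $W_0$ acts trivially on $A$, the subgroups $A$ and $B_0$ commute.
Therefore $K$ is a subgroup, and it is centralised by $A$.
It is normalised by $B$ because $\varphi$ is equivariant.

The inclusion of $M^\circ$ in the smooth variety $M^{\reg}$ is surjective on fundamental groups, and the kernel is normally generated by the meridians of the divisors in the complement.
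As $M$ is normal, every prime divisor of $M$ meets $M^{\reg}$.
As $M \rightarrow \ft/W$ is flat, every prime divisor outside $M^\circ$ dominates the image of a wall.
The kernel is therefore normally generated by the elements listed in Lemma \ref{meridians}.

These relations kill $\tau^\nu$ for each generator $\nu$ of $L$, so we can pass to $A \rtimes B$.
There they become the elements $\tau^{\varphi(b)}b$, with $b$ running over the meridians in $B_0$.
Their normal closure is $K$.
\end{proof}

We have $K \cap A = 1$, and the image of $K$ in $B$ is $B_0$.
Hence $A$ embeds in $\pi_1(M^{\reg})$ with quotient $B/B_0 = W/W_0$, which proves Theorem A.

\section{Properties and Examples}

\subsection{Terminal and isolated singularities}

Let $Z$ be the subgroup of the centre of $G$ which acts trivially on $\bN$.
This is the one-form symmetry group of the gauge theory.
Its character group $\widehat{Z}$ is the quotient of $\Lambda$ by the roots and the weights of $\bN$.

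\begin{corollary}
Suppose $M$ is smooth in codimension 2, for example terminal.
Then $\pi_1(M^{\reg}) \cong \widehat{Z}$.
If $Z$ is finite, the universal cover of $M^{\reg}$ is its preimage in $M(G/Z,\bN)$.
\end{corollary}
\begin{proof}
By (F2) and Lemma \ref{ordinary}, there are no heavy roots, and $m_H = 1$ for every ordinary wall.
So $W_0 = W$, and each ordinary wall carries just one weight, namely $\pm v_H$.
For a light wall, $e_\rho$ generates the same subgroup as the roots and weights vanishing on it.
Hence $A = \widehat{Z}$ and $\varphi = 0$.
The universal cover therefore restricts to the cover of $M^\circ$ with group $L \rtimes B$.
This is $M(G/Z,\bN)^\circ$, and $M(G/Z,\bN)$ is normal and finite over $M$ by (F1) and (F5).
\end{proof}

In particular, a conical Coulomb branch of dimension at least 4 with an isolated singularity is locally simply-connected precisely when the centre of $G$ acts faithfully on $\bN$.

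\begin{corollary}
A conical Coulomb branch is locally simply-connected if and only if its class group is torsion-free.
\end{corollary}
\begin{proof}
As $\C[M]$ has only constant units, the Kummer sequence identifies the torsion of the class group with the group of characters of the finite group $\pi_1(M^{\reg})$.
If $W/W_0 \neq 1$, its sign character is non-trivial.
Otherwise $\pi_1(M^{\reg})$ is abelian.
\end{proof}

This fails for general symplectic singularities, as the rational double point of type $E_8$ shows.

\subsection{Quiver gauge theories}

Take a connected quiver with gauge ranks $n_i \geq 1$, framings $f_i$, $g_i$ loops at $i$, and $c_{ij}$ edges between $i \neq j$.
The roots of $\GL_{n_i}$ are light precisely when $g_i = 0$, so
$$
W/W_0 = \prod_{g_i \geq 1} S_{n_i}.
$$
This agrees with the description of loops as gauged symmetric groups by Hanany-Zajac (\cite{HZ}).
In the standard basis $\epsilon_{i,a}$ of $\Lambda$, the lattice $L$ is generated by
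$$
f_i\epsilon_{i,a}, \qquad c_{ij}(\epsilon_{i,a} - \epsilon_{j,b}), \qquad h_i(\epsilon_{i,a} - \epsilon_{i,b}),
$$
where $h_i = 1$ if $g_i = 0$, and $h_i = 2g_i - 2$ otherwise.
With no loops or multiple edges, the group is $\Z/\gcd(f_i)$.
For the nilpotent cone of $\mathfrak{sl}_n$ this gives $\Z/n$, as it should.

\subsection{Weyl groups and Tits groups}

Let $G$ be semisimple with root lattice $Q$, and let $\bN = \fg^{\oplus g}$ with $g \geq 2$.
Every root is heavy, with $e_\rho = (g-1)\alpha$.
The group is the quotient of $(\Lambda/(2g-2)Q) \rtimes B$ by the relations $\sigma_{\ker\alpha}^2 = \tau^{(g-1)\alpha}$, and $B$ is the braid group of $W$.
For $g = 2$ and $G$ adjoint, this is the extended Weyl group of Tits (\cite{Tits}) for the Langlands dual group.

To obtain $W$ itself, let $U$ be the irreducible representation of a simply-connected semisimple group whose highest weight is the sum of the fundamental weights.
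Let $G \subseteq \GL(U)$ be generated by the image and the scalars, and take $\bN = U \oplus \fg^{\oplus 2}$.
This is conical, and every root is heavy.
The scalars act with weight 1 on $U$, so each extremal weight of $U$ is the only weight on its wall, and lies in $L$.
Applying the simple reflections to the highest weight shows that $L$ also contains the simple roots.
Hence $L = \Lambda$ and $\pi_1(M^{\reg}) \cong W$.

\section{Quotient Singularities among Coulomb Branches}

In this section we prove Theorem B.
Label as $M'$ the normalisation of $M \times_{\ft/W} \ft$, which contains $\ft^\circ \times T^\vee$ as an open subset.

\subsection{A source of quotient singularities}

Suppose that there are no light roots, and that the non-zero $v_H$ form a basis $v_1, \ldots, v_r$ of $\Lambda \otimes \Q$.
Use it to identify $L$ with $\Z^r$, and $W$ with a group of signed permutations.
On each $W$-orbit of the lines $\Q v_i$ we can choose the signs so that $W$ permutes the $v_i$, unless some element of $W$ sends $v_i$ to $-v_i$.

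\begin{lemma}\label{model}
In this situation $M$ is conical, and $M \cong \C^{2r}/\Gamma(W,\Lambda)$.
\end{lemma}
\begin{proof}
We have $d = \sum_i |v_i|$, so $M$ is conical.
Write $e_\rho = p_iv_i$ and $e_{-\rho} = -q_iv_i$ for the ray $\rho$ of $v_i$, so that $p_i + q_i = 1$.
A function on $\ft^\circ \times T^\vee$ extends to $M'$ when it is regular along the divisors over the walls.
Hence, by Lemma \ref{ordinary}, $\C[M']$ has the $\C[\ft]$-basis
$$
u^\lambda \prod_i v_i^{\max(-p_iv_i(\lambda),\ q_iv_i(\lambda))}, \qquad \lambda \in \Lambda^* .
$$
Let $z_i, z_i'$ be the coordinates on the $i$-th factor of $(\C^2)^r$, and substitute
$$
v_i \mapsto z_iz_i', \qquad u^\lambda \mapsto \prod_i z_i^{p_iv_i(\lambda)} (z_i')^{-q_iv_i(\lambda)} .
$$
The exponents are integers, as $e_{\pm\rho} \in \Lambda$.
This identifies $\C[M']$ with the span of the monomials $z^a(z')^b$ with $a - b \in \Lambda^*$, which is the ring of invariants of $t(\Lambda)$.
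Signs occur in $w \in W$ only on orbits where $p_i = q_i = \frac{1}{2}$, so the substitution shows that $\dot{w}$ induces $w$.
The result follows from $M = M'/W$.
\end{proof}

All the groups in Theorem B arise from this lemma.
For (a), take the cover of $\GL_r$ on which the determinant has an $l$-th root, and $\bN = \fg \oplus (\C^r)^{\oplus k}$.
For (b), take a special orthogonal or spin group of rank $r$, with $\bN$ the sum of $\fg$ and $k$ vector representations.
For (c), take any group of type $D_r$, with $\bN$ the traceless symmetric square of the vector representation.
For (d), take $\SL_2 \times \SL_2$ and $\bN = (\C^3 \otimes \C^2)^{\oplus 2} \oplus (\C^3 \otimes \C)$.

\subsection{Monopoles of degree one}

For the converse, suppose from now on that $M$ is conical and $M \cong V/\Gamma$, with $V = \C^{2r}$ and $\Gamma \subseteq \Sp(V)$ finite.
As $\Gamma$ contains no complex reflections, $V \rightarrow M$ restricts to the universal cover of $M^{\reg}$.
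We identify $\Gamma$ with $\pi_1(M^{\reg})$, so that $A \subseteq \Gamma$ and $V/A = M'/W_0$.

\begin{lemma}\label{one}
The elements $\lambda \in L^*$ with $d(\lambda) = 1$ span $\ft$.
\end{lemma}
\begin{proof}
A finite cover of the contracting $\C^\times$-action lifts to $V$ and commutes with $\Gamma$.
This extends the grading of $\C[M]$ to a positive grading of $\C[V]$ by rational numbers.
Choose a $\Gamma$-stable graded space $\bigoplus_a U_a$ of minimal generators.
The symplectic form on $M^{\reg}$ pulls back to a form on $V$ which is non-degenerate in codimension 1, and so everywhere.
At the vertex it pairs degree $a$ with degree $2-a$, so $a < 2$ whenever $U_a \neq 0$.

Let $\widetilde{\ft}$ be the universal cover of $\ft^\circ$, and $T_L \rightarrow T^\vee$ the isogeny with $\pi_1(T_L) = L$.
The cover $\widetilde{\ft} \times T_L \rightarrow M^\circ$ has deck group $A \rtimes B$, so it factors through $V$ by Theorem \ref{presentation}.
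Any $f \in \C[V]$ is integral over $\C[M]$, so it pulls back to a finite sum $\sum_{\lambda \in L^*} f_\lambda u^\lambda$ with $f_\lambda$ holomorphic on $\widetilde{\ft}$.
Thus $f$ has a Newton polytope, and the polytope of a product is the Minkowski sum of those of the factors.

Let $\Pi_a$ be the polytope of a general $f \in U_a$.
The deck group acts on exponents through $W$ and preserves $U_a$, so $\Pi_a$ is $W$-stable and is the polytope of every $\gamma f$.
The norm $\prod_{\gamma \in \Gamma} \gamma f \in \C[M]$ therefore has degree $|\Gamma|a$ and polytope $|\Gamma|\Pi_a$.
By Lemma \ref{vertex}, each vertex $\lambda$ of $\Pi_a$ has $d(\lambda) \leq a < 2$.
As $d$ is a positive integer on $L^* \setminus \{0\}$, the non-zero vertices have $d(\lambda) = 1$.
They span $\ft$, because the $U_a$ generate a ring containing $\C[M]$.
\end{proof}

\subsection{Excluding light roots}

Suppose in addition that $r \geq 2$ and that $\Gamma$ is irreducible.

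\begin{lemma}\label{blocks}
If there is a light root, then $G$ is semisimple, and $J$ is a connected set of $r-1$ simple roots.
If moreover $r \geq 3$, then $W_J$ surjects onto $S_r$, and $A$ is not central in $\Gamma$.
\end{lemma}
\begin{proof}
Some simple root is light, so $|J| \leq r-1$, and equality forces $G$ to be semisimple.
An abelian group is not irreducible, so $J \neq \emptyset$.
This settles $r = 2$, so take $r \geq 3$.

For $\beta \in J$, Lemma \ref{ordinary} shows that $s_\beta$ fixes a subvariety of codimension 2 in $V/A$.
Hence it has a lift $\gamma_\beta \in \Gamma$ with $\gamma_\beta - 1$ of rank 2.
These lifts and $A$ generate $\Gamma$.
If $A$ were central, the common fixed space of the $\gamma_\beta$ would be a $\Gamma$-stable symplectic subspace of codimension between 2 and $2r-2$.
So $A$ is not central.

Decompose $V$ into blocks, each the sum of the eigenspaces of $A$ for a character and its inverse.
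The blocks are symplectic and mutually orthogonal, so $\Gamma$ permutes them transitively.
If there were one block, some $\gamma_\beta$ would swap two eigenspaces of dimension $r \geq 3$, contradicting the rank of $\gamma_\beta - 1$.
So some $\gamma_\beta$ moves a block.
The rank condition now shows that there are $r$ blocks of dimension 2, and that each $\gamma_\beta$ permutes them trivially or by a transposition.
By transitivity, $|J| = r-1$ and the transpositions are the edges of a spanning tree.
They generate $S_r$.
Two edges with a common vertex give transpositions which do not commute, so $J$ is connected.
\end{proof}

\begin{proposition}\label{nolight}
There are no light roots.
\end{proposition}
\begin{proof}
Suppose otherwise.
By Lemma \ref{blocks} there is a unique light simple root $\alpha$, which is then not conjugate to any other simple root.
So either $G$ has type $B_r$, $C_r$ or $G_2$, or $W = W_J \times \langle s_\alpha \rangle$.
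We contradict Lemma \ref{one} or Lemma \ref{blocks} in each case.

If $-1 \in W$, then every $v_H$ lies in $2\Lambda$.
For a light root $\alpha'$, this gives
\begin{equation}\label{parity}
v_H - s_{\alpha'}v_H \in 2\Z\alpha' \subseteq 2L .
\end{equation}
Hence a pair of distinct ordinary walls $H, s_{\alpha'}H$ makes an even contribution to (\ref{degree}) on $L^*$.
The light walls always do.

Consider types $B_r$ and $C_r$.
In suitable standard coordinates, the light walls are the coordinate hyperplanes.
Pair each ordinary wall with its image under changing the sign of the first coordinate that occurs in its equation.
This shows that $d$ is even on $L^*$, a contradiction.

Consider type $G_2$.
Each heavy root $\beta$ is orthogonal to a light root $\alpha'$, and $\ker\beta$ is the only ordinary wall preserved by $s_{\alpha'}$.
So $d \equiv v_{\ker\beta} \pmod 2$ on $L^*$.
Summing over three heavy roots with sum zero shows that $d$ is even on $L^*$, a contradiction.

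Consider $W = W_J \times \langle s_\alpha \rangle$.
By Lemma \ref{one} there is $\lambda \in L^*$ with $d(\lambda) = 1$ and $\alpha(\lambda) \neq 0$.
The walls moved by $s_\alpha$ are not kernels of roots, and they form pairs $\{H, s_\alpha H\}$.
Each pair contributes at least $|v_H(\alpha^\vee)|\,|\alpha(\lambda)|$ to $d(\lambda)$.
Let $p$ be the sum over the pairs of the positive integers $|v_H(\alpha^\vee)|$.
The wall $\ker\alpha$ contributes $-q|\alpha(\lambda)|$, with $q = 1$ or 2.
Therefore
\begin{equation}\label{bound}
1 = d(\lambda) \geq (p-q)|\alpha(\lambda)| + \sum_{v_H(\alpha^\vee) = 0} |v_H(\lambda)| .
\end{equation}
Here $\alpha(\lambda)$ is an integer, and $p > q$ because $d(\alpha^\vee) = 2(p-q)$.
So the last sum in (\ref{bound}) vanishes.
If $r = 2$ then $-1 \in W$, and (\ref{parity}) shows that $d(\lambda)$ is even, a contradiction.

This leaves $r \geq 3$.
The irreducible Weyl group $W_J$ has rank at least 3 or is of type $A_2$ or $G_2$, so each of its orbits of lines in its reflection representation has at least three elements.
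As $p > 0$, there are at least three pairs.
By (\ref{bound}) we have $p \leq 3$, so $|v_H(\alpha^\vee)| = 1$ for every moved wall.
Each such wall therefore carries just one weight, namely $\pm v_H$.
Also $\alpha/2 \in L$ if it is a weight.
Hence every weight $\chi$ with $\chi(\alpha^\vee) \neq 0$ lies in $L$.

Given $\beta \in J$, irreducibility of $W_J$ provides such a weight with $\chi(\beta^\vee) \neq 0$.
One of $\chi \pm \beta$ is then another such weight, so $\beta \in L$.
Thus $L$ contains every root, and $W$ acts trivially on $A$.
This makes $A$ central, contradicting Lemma \ref{blocks}.
\end{proof}

\subsection{Completing the classification}

By Proposition \ref{nolight}, $d = \sum_H |v_H|$.
By Lemma \ref{one}, $\ft$ has a basis in $L^*$ such that, on each of its members, exactly one $v_H$ is non-zero.
So at most $r$ of the $v_H$ are non-zero, and as they generate $L$ they form a basis $v_1, \ldots, v_r$.
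Lemma \ref{model} now gives $V/\Gamma \cong \C^{2r}/\Gamma(W,\Lambda)$.

By Prill's theorem (\cite{Prill}), finite linear groups without complex reflections which give isomorphic quotients are conjugate in the general linear group.
Finite subgroups of $\Sp(V)$ which are conjugate in $\GL(V)$ are conjugate in $\Sp(V)$, so we can take $\Gamma = \Gamma(W,\Lambda)$.
It remains to find the possible $W$ and $\Lambda$.

Irreducibility makes $W$ transitive on the lines $\Q v_i$.
A transitive reflection subgroup of $W(B_r)$ is, up to the signs of the $v_i$, one of $S_r$, $W(D_r)$ and $W(B_r)$.
Write $v_i = m\epsilon_i$, with $m > 0$ chosen so that the $\epsilon_i - \epsilon_j$ are roots.
Every weight of $\bN$ is proportional to a root or to some $\epsilon_i$, and there is a non-zero weight $c\epsilon_1$.
Pairing with the coroot of $\epsilon_1 - \epsilon_2$ gives $c \in \Z$, and the whole string from $c\epsilon_1$ to $c\epsilon_2$ consists of weights.
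Hence $|c| = 1$, or else $|c| = 2$ and $W \neq S_r$.

Consider $W = S_r$.
Then the $\epsilon_i$ lie in $\Lambda$, and $m$ is the number of weights equal to $\pm\epsilon_1$.
The $\epsilon$-coordinates of an element of $\Lambda$ differ by integers, so $\Lambda$ has the form in (a), with $k = m$.
The group is reducible if $k = 1$.

Consider $W \neq S_r$ with $\epsilon_1 + \epsilon_2$ a root, which is automatic unless $W = W(D_2)$.
Then $v_i = 2e_\rho$ with $e_\rho \in \Z\epsilon_i$, so $m$ is even.
In $\epsilon$-coordinates, $\Lambda$ lies between $Q_D$ and $P_D$.
If $\epsilon_1 \in \Lambda$, we obtain (b).
Otherwise $\epsilon_1$ is neither a weight nor a root, and $2\epsilon_1$ is a weight.
Its multiplicity is at most that of $\epsilon_1 + \epsilon_2$, which is at most 1 because $v_H = 0$ on the kernel of this root.
As $v_1 \neq 0$, it follows that $2\epsilon_1$ is not a root and that $m = 4$.
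This is (c).

Finally, consider $W = W(D_2)$ with $\epsilon_1 + \epsilon_2$ not a root.
Use the weight coordinates of $\SL_2 \times \SL_2$, in which the positive roots are $(2,0)$ and $(0,2)$.
The string argument applies to both roots, so the coordinates of a non-zero weight on $\Q v_1$ have absolute values in $\{1,2\}$, and by assumption these values differ.
After swapping the factors if necessary, the weights off the axes are $(\pm 2, \pm 1)$, with some multiplicity $k$.
Then $(0,1)$ has multiplicity at least $k$, and $v_H = 0$ on its kernel, so $k \leq 2$.
We can take $v_1 = k(4,2)$ and $v_2 = k(-4,2)$, and $\Lambda$ is either $2\Z \times \Z$ or $\Z^2$.
In the basis $v_1,v_2$, the first is $\frac{1}{2k}P_D$, which falls under (b).
The second is $\frac{1}{8k}\Z(1,-1) + \frac{1}{4k}\Z(1,1)$, which falls under (c) for $k = 1$ and is (d) for $k = 2$.
This proves Theorem B.

\begin{remark}
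In each case of Theorem B, $t(\Lambda)$ is an abelian normal subgroup which is not central.
A primitive complex reflection group on $\mathfrak{h}$ has no such subgroup.
Hence $(\mathfrak{h} \oplus \mathfrak{h}^*)/\Gamma$ is not a conical Coulomb branch for any of the 34 exceptional Shephard-Todd groups, although the Weyl groups among them do occur as local fundamental groups.
On the other hand, $\Gamma(W(D_2), \frac{1}{2}P_D)$ is the group $Q_8 \times_{\Z/2} D_8$ of Bellamy-Schedler (\cite{BS}).
Their singularity is therefore the Coulomb branch of $\SL_2 \times \SL_2$ with $\bN = \fg \oplus (\C^2 \otimes \C^2)$.
\end{remark}

\end{document}
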